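# The infinite loop structure of the cobordism category, by one explicit map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the Galatius–Madsen–Tillmann–Weiss equivalence is an equivalence of infinite loop spaces when the cobordism category is delooped by disjoint union. We give a short direct proof. A point of the $k$-th Segal delooping determines a manifold whose pieces are labelled by points of $\mathbb R^k\cup\{\infty\}$. Placing each piece at its label, in $k$ new coordinates, defines a map of spectra, and this map gives the required equivalence. No comparison theorem for infinite loop space machines is needed.

## 1. Introduction

Fix $d\ge 0$ and a Serre fibration $\theta\colon X\to BO(d)$. Galatius, Madsen, Tillmann and Weiss [GMTW] proved that $B\mathrm{Cob}_\theta(d)\simeq\Omega^\infty MT\theta(d)[1]$ as spaces. Galatius and Randal-Williams [GRW] reproved this using weak equivalences

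$$
B\mathrm{Cob}_\theta(d)\xrightarrow{\ u\ }\psi_\theta(\infty,1)\longrightarrow \operatorname*{colim}_n\Omega^{n}\Psi_\theta(\mathbb R^{n+1})\longleftarrow\Omega^\infty MT\theta(d)[1], \tag{1}
$$

which we recall in §2. Disjoint union makes the first space the underlying space of a $\Gamma$-space, with Segal spectrum $\mathbf B\Gamma\mathrm{Cob}_\theta(d)$. The second space is the zeroth space of an $\Omega$-spectrum $\psi_\theta$ of spaces of manifolds. We write $E_{\ge0}$ for the connective cover of a spectrum $E$.

**Theorem** (Nguyen [N]). *There are stable equivalences*

$$
\mathbf B\Gamma\mathrm{Cob}_\theta(d)\;\simeq\;\psi_{\theta,\ge0}\;\simeq\;MT\theta(d)[1]_{\ge0}
$$

*whose induced equivalences on $\Omega^\infty$ agree, in the homotopy category of spaces, with those in (1).*

### Previous proofs

The problem is to compare two deloopings, one built from disjoint union and one from translation.

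Nguyen, who credits a related argument to Madsen and Tillmann [MaT], does this through a general lemma on special $\Gamma$-objects in spectra. He applies Segal's machine at every spectrum level, commutes the machine and a resolution functor with $\Omega$, and invokes the up-and-across theorem of May and Thomason [MTh]. The hypotheses are checked by a separation argument for manifolds and an Eckmann–Hilton argument.

That general lemma can also be deduced from the additivity of the $\infty$-category of spectra and the equivalence between connective spectra and grouplike $E_\infty$-spaces (see [GGN] for these facts). The comparison of deloopings is then contained in the quoted equivalence.

Schommer-Pries [SP] gave a different proof, which also covers extended bordism categories. He enlarges the spaces of manifolds by auxiliary scanning functions, in order to replace the scanning map by a zigzag of maps of $E_p$-algebras.

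### What is new

We replace these comparisons by the formula

$$
[M_1,\dots,M_m;\ v_1,\dots,v_m]\longmapsto\bigcup_i\ \{(x,-v_i,y):(x,y)\in M_i\}.
$$

It defines a strict map of spectra out of Segal's construction, and it is the identity at level zero (Lemma 1). Its target differs from $\psi_\theta$ only by a straight-line homotopy of the structure maps (Lemma 2). Compatibility with (1) can therefore be read off directly. I have not found this argument in the literature.

The proof uses no up-and-across or uniqueness theorem, no inverse to Segal's machine, and no operads. The only result it takes from infinite loop space theory is that a very special $\Gamma$-space yields a connective $\Omega$-spectrum. This is the result that provides the infinite loop structure on $B\mathrm{Cob}_\theta(d)$ in the first place. Like [N], we quote the space-level theorems of [GRW] that make up (1). These say nothing about the $\Gamma$-structure.

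Several ingredients are borrowed. Viewing deloopings as spaces of labelled configurations goes back to Segal [S1, S2]; see also [Mo]. The first half of Lemma 3 is a reindexing of [GRW]. The resulting stable equivalence is recorded by Ebert [E], who also describes structure maps that add a new coordinate. The observation that labels turn the Thom spectrum into a wedge is taken from [N].

## 2. Definitions and quoted results

### Spectra

We work with compactly generated spaces and put $S^k=\mathbb R^k\cup\{\infty\}$. A spectrum is a sequence of based spaces $E_k$ with maps $E_k\wedge S^1\to E_{k+1}$. A *level equivalence* of spectra, or of $\Gamma$-spaces, is a map that is a weak equivalence on each constituent space.

All sequential colimits below are taken along closed embeddings, so they commute with $\Omega$ and with homotopy groups. If the adjoint structure maps of $E$ are closed embeddings, then

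$$(RE)_k=\operatorname*{colim}_n\Omega^nE_{k+n}$$

is an $\Omega$-spectrum with $\pi_*RE=\pi_*E$. Its structure maps evaluate the first loop coordinate.

### Spaces of manifolds

Let $\gamma$ be the tautological bundle over $BO(d)=\mathrm{Gr}_d(\mathbb R^\infty)$. Following [GRW, §2], let $\Psi_\theta(\mathbb R^n)$ be the space of smooth $d$-manifolds $M\subset\mathbb R^n$, without boundary and closed as subsets, equipped with a bundle map $\ell\colon TM\to\theta^*\gamma$. Its basepoint is $\emptyset$. A basic neighbourhood of $(M,\ell)$ consists of the manifolds that, near a given compact set, are obtained by moving $M$ along a small normal section and perturbing $\ell$ slightly. When we apply an affine injection to $M$, we transport $\ell$ by its derivative.

Let $\psi_\theta(n,j)\subset\Psi_\theta(\mathbb R^n)$ consist of the manifolds contained in $\mathbb R^j\times(-1,1)^{n-j}$, and let $\psi_\theta(\infty,j)=\operatorname{colim}_n\psi_\theta(n,j)$. Define spectra $\psi=\psi_\theta$ and $\Psi$ by

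$$
\psi_k=\psi_\theta(\infty,k+1),\qquad \Psi_k=\Psi_\theta(\mathbb R^{k+1}).
$$

Both have structure maps $\sigma(M,t)=M-te_{k+2}$, with $\sigma(M,\infty)=\emptyset$.

Let $T_k$ be the Thom space of the vector bundle of pairs $(\xi,w)$, where $\xi\in X$, the plane $\theta(\xi)$ lies in $\mathbb R^{k+1}$, and $w\in\mathbb R^{k+1}$ is perpendicular to it. The maps $((\xi,w),t)\mapsto(\xi,w+te_{k+2})$ make $T$ a spectrum, and by definition $MT\theta(d)[1]=RT$. Let

$$p_k\colon T_k\to\Psi_k,\qquad (\xi,w)\mapsto\theta(\xi)-w,$$

where the affine plane has the constant $\theta$-structure given by $\xi$. These formulas show that $p\colon T\to\Psi$ is a map of spectra.

As in [N], $\mathrm{Cob}_\theta(d)$ is the topological poset of pairs $(t,M)\in\mathbb R\times\psi_0$ such that $t$ is a regular value of the first coordinate on $M$. The order is $(t,M)\le(t',M')$ if $t\le t'$ and $M=M'$. Forgetting $t$ gives $u\colon B\mathrm{Cob}_\theta(d)\to\psi_0$.

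We quote from [GRW, §3] that, for every $\theta$, the following maps of spaces are weak equivalences:

* **(G1)** the map $u$;
* **(G2)** the map $\psi_\theta(n,j)\to\Omega\psi_\theta(n,j+1)$, $M\mapsto(t\mapsto M-te_{j+1})$, for $1\le j<n$;
* **(G3)** each map $p_k$.

By (G2), $\psi$ is an $\Omega$-spectrum. The middle arrow of (1) is the colimit of the iterates $\psi_\theta(n+1,1)\to\Omega^n\Psi_n$ of the maps (G2). The last arrow is $(Rp)_0$.

We use two elementary continuity properties.

* **(C1)** A path of linear injections $\mathbb R^n\to\mathbb R^{n+1}$ induces a homotopy of maps $\Psi_\theta(\mathbb R^n)\to\Psi_\theta(\mathbb R^{n+1})$. Indeed, adjoining the oriented unit normal extends it to a path in $GL_{n+1}(\mathbb R)$, and this group acts continuously [GRW, §2].
* **(C2)** Union is continuous on the subspace of pairwise disjoint tuples in $\Psi_\theta(\mathbb R^n)^m$. Indeed, near a compact set the members of such a tuple are a positive distance apart. Small perturbations of the members therefore combine to give a small perturbation of their union.

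### Segal's construction

A $\Gamma$-space $G$ is a functor from the finite based sets $m_+=\{*,1,\dots,m\}$ to based spaces. It is *reduced* if $G(0_+)$ is a point. It is *very special* if the projections give weak equivalences $G(m_+)\to G(1_+)^m$ and the fold map $2_+\to1_+$ makes $\pi_0G(1_+)$ a group. Being very special is invariant under level equivalence.

For reduced $G$, the spectrum $G(\mathbb S)$ has $k$-th space

$$
G(S^k)=\Big(\coprod_m G(m_+)\times(S^k)^m\Big)\Big/\sim .
$$

The relations are

$$
[\alpha_*g;\ v_1,\dots,v_n]=[g;\ v_{\alpha(1)},\dots,v_{\alpha(m)}] \tag{2}
$$

for based maps $\alpha\colon m_+\to n_+$, where $v_*=\infty$. The structure map at $t\in S^1$ replaces every $v_i$ by $(v_i,t)\in S^k\wedge S^1=S^{k+1}$. The zeroth space is $G(1_+)$. We quote Segal's theorem ([S2, Proposition 1.4], [BF, §4]):

* **(S)** If $G$ is reduced, very special, and the realization of a $\Gamma$-object in simplicial sets, then $G(\mathbb S)$ is a connective $\Omega$-spectrum.

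### Disjoint union

Let $m\theta\colon\coprod_mX\to BO(d)$ be $\theta$ on each summand. An $m\theta$-manifold is a tuple $(M_1,\dots,M_m)$ of pairwise disjoint $\theta$-manifolds. This identification respects the topologies, by the argument for (C2) and because a small perturbation does not change the labels on a compact set. A based map $\alpha\colon m_+\to n_+$ acts continuously and functorially by *relabelling*:

$$(\alpha_*M)_j=\bigcup_{\alpha(i)=j}M_i\qquad(1\le j\le n).$$

Regular values remain regular under relabelling, so we obtain $\Gamma$-spaces

$$
A(m_+)=\psi_{m\theta}(\infty,1),\qquad C(m_+)=B\mathrm{Cob}_{m\theta}(d).
$$

By (G1), $u\colon C\to A$ is a level equivalence. The $\Gamma$-space $A$ is reduced, while $C(0_+)=B(\mathbb R,\le)$ is only contractible.

As usual, Segal's construction is applied after a resolution. We take

$$
\widehat C(m_+)=|\mathrm{Sing}\,C(m_+)|\,\big/\,|\mathrm{Sing}\,C(0_+)|,\qquad \mathbf B\Gamma\mathrm{Cob}_\theta(d)=\widehat C(\mathbb S).
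$$

We have collapsed a contractible subcomplex, so $C\leftarrow|\mathrm{Sing}\,C|\to\widehat C$ are level equivalences. They identify the zeroth space $\widehat C(1_+)$ with $B\mathrm{Cob}_\theta(d)$. Since $A$ is reduced, $u$ descends to a level equivalence $\hat u\colon\widehat C\to A$. The choice of resolution does not matter (§4).

## 3. Proof of the theorem

Disjoint manifolds can collide when they are translated by different vectors. They cannot collide if the translation takes place in new coordinates. We therefore let $\psi'$ be the spectrum with the same spaces as $\psi$, and with structure maps

$$
\sigma'(M,t)=\{(x,-t,y):(x,y)\in M\},\qquad\sigma'(M,\infty)=\emptyset .
$$

Here $M\in\psi_k$, $x\in\mathbb R^{k+1}$ and $y\in(-1,1)^\infty$. The map $\sigma'$ is continuous, since it inserts a zero coordinate and then applies $\sigma$.

**Lemma 1.** *There is a map of spectra $f\colon A(\mathbb S)\to\psi'$ such that $f_0$ is the identity of $\psi_0$.*

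*Proof.* For $M\in\psi_0$ and $v\in\mathbb R^k$, put

$$
M^v=\{(x,-v,y):(x,y)\in M\}\in\psi_k,\qquad M^\infty=\emptyset,
$$

where $x$ is the first coordinate. The map $(M,v)\mapsto M^v$ is the $k$-fold structure map of $\psi'$. It takes $\psi_\theta(n,1)\times S^k$ continuously to $\psi_\theta(n+k,k+1)$. Define

$$
f_k[M_1,\dots,M_m;\ v_1,\dots,v_m]=M_1^{v_1}\cup\dots\cup M_m^{v_m}.
$$

Deleting the $k$ new coordinates maps $M_i^{v_i}$ into $M_i$. The $M_i$ are pairwise disjoint, so the $M_i^{v_i}$ are too. Their union is thus a point of $\psi_k$, and it depends continuously on the data by (C2).

The formula respects (2), because

$$
\bigcup_{j=1}^n(\alpha_*M)_j^{\,v_j}=\bigcup_{\alpha(i)\ne*}M_i^{v_{\alpha(i)}}=\bigcup_{i=1}^mM_i^{v_{\alpha(i)}}.
$$

It commutes with the structure maps, because

$$\sigma'\Big(\bigcup_iM_i^{v_i},\,t\Big)=\bigcup_iM_i^{(v_i,t)}.$$

For $k=0$ no coordinates are inserted, so $f_0$ is the identity. ∎

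**Lemma 2.** *There are level equivalences of spectra $\psi'\xrightarrow{\iota_1}Z\xleftarrow{\iota_0}\psi$ whose components $\psi_k\to Z_k$ are homotopic. In particular, $Z$ and $\psi'$ are $\Omega$-spectra.*

*Proof.* For $s\in[0,1]$, define a linear map of $\mathbb R^\infty$ by

$$h_s(y)=(1-s)(y_1,y_2,\dots)+s(0,y_1,y_2,\dots).$$

It is injective: this is clear for $s=1$, and for $s<1$ it follows by looking at the first nonzero coordinate of $y$. It also preserves the convex set $(-1,1)^\infty$. By (C1), applying $\mathrm{id}_{\mathbb R^{k+1}}\times h_s$ to manifolds gives a based homotopy $H_s\colon\psi_k\to\psi_k$. It satisfies

$$\sigma(H_0M,t)=\sigma(M,t),\qquad \sigma(H_1M,t)=\sigma'(M,t).$$

Let $Z_k=[0,1]_+\wedge\psi_k$, with structure maps $((s,M),t)\mapsto(s,\sigma(H_sM,t))$. The inclusions at $s=0$ and $s=1$ are maps of spectra $\iota_0\colon\psi\to Z$ and $\iota_1\colon\psi'\to Z$. At each level they are the two ends of a cylinder, so they are homotopic homotopy equivalences. ∎

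**Lemma 3.** *The last two arrows of (1) are the zeroth components of level equivalences of spectra*

$$\psi\xrightarrow{\ a\ }R\Psi\xleftarrow{\ Rp\ }RT.$$

*Moreover, $A$ is very special.*

*Proof.* The map $Rp$ is a level equivalence by (G3). By $n$ applications of (G2), the map

$$
\psi_\theta(k+1+n,\,k+1)\to\Omega^n\Psi_{k+n},\qquad M\mapsto\Big((t_1,\dots,t_n)\mapsto M-\sum_{i=1}^nt_ie_{k+1+i}\Big)
$$

is a weak equivalence. These maps are compatible as $n$ increases, so their colimit is a weak equivalence $a_k\colon\psi_k\to(R\Psi)_k$. Setting $t_1=t$ in $a_k(M)$ gives $a_{k+1}(M-te_{k+2})$. Hence $a$ is a map of spectra, and $a_0$ is the middle arrow of (1).

Now apply this to $m\theta$, whose Thom spectrum is $m_+\wedge T=\bigvee_mT$. The maps $a$ and $p$ commute with relabelling, so $A$ is level equivalent to the $\Gamma$-space $m_+\mapsto R(m_+\wedge T)_0$.

Stable homotopy groups take finite wedges to products. Thus $R(m_+\wedge T)\to(RT)^m$ is a stable equivalence of $\Omega$-spectra, and so a level equivalence. The fold map induces the addition of the group $\pi_0T$. This $\Gamma$-space is therefore very special, and so is $A$. ∎

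**Proof of the theorem.** The $\Gamma$-space $\widehat C$ is level equivalent to $A$. By Lemma 3 and (S), $\widehat C(\mathbb S)$ is a connective $\Omega$-spectrum. Put $F=f\circ\hat u(\mathbb S)$. We have constructed maps of $\Omega$-spectra

$$
\mathbf B\Gamma\mathrm{Cob}_\theta(d)\xrightarrow{F}\psi'\xrightarrow{\iota_1}Z\xleftarrow{\iota_0}\psi_\theta\xrightarrow{a}R\Psi\xleftarrow{Rp}MT\theta(d)[1]. \tag{3}
$$

All arrows after $F$ are level equivalences. By Lemma 1, $F_0=\hat u$, which is a weak equivalence. Hence $F$ is an isomorphism on $\pi_i$ for all $i\ge0$. Its source is connective, so taking connective covers in (3) gives the asserted stable equivalences.

Taking connective covers does not change $\Omega^\infty$, and $\Omega^\infty$ of an $\Omega$-spectrum is its zeroth space. It remains to look at level zero of (3). There $F_0$ is $u$, under the identification of $\widehat C(1_+)$ with $B\mathrm{Cob}_\theta(d)$. The next two arrows are homotopic, so they cancel. The last two are those of (1), by Lemma 3. ∎

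## 4. Independence of conventions

Two conventions in [N] differ from ours. Neither affects the result.

**The resolution.** Nguyen computes the derived Segal spectrum using the May–Thomason resolution $W$. The level equivalence $u$ identifies the derived spectra of $C$ and $A$. Let $q\colon A'\to A$ be any level equivalence of reduced $\Gamma$-spaces such that $A'(\mathbb S)$ is a connective $\Omega$-spectrum. The proof above applies verbatim with $F=f\circ q(\mathbb S)$. This covers $W$, as well as cofibrant replacement. We never need to know the homotopy type of the unresolved spectrum $A(\mathbb S)$, since we only map through it.

**Tangential structures.** We used bundle maps, as in [GRW]. Nguyen defines a $\theta$-structure as a lift of the Gauss map, and quotes (G1)–(G3) in that form. A lift determines a bundle map, so his spaces map to ours. These maps commute with translation, relabelling, $u$ and $p$, and the Thom spectrum $T$ is the same in both conventions.

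The proof of Lemma 3 uses only translations and the standard inclusions $\mathbb R^n\subset\mathbb R^{n+1}$, so it applies in either convention. By two-out-of-three, his spectrum $\psi_{m\theta}$ maps to ours by a level equivalence for every $m$. By (G1), the same holds for his $\Gamma$-space $C$. These equivalences commute with all the arrows of (1), so the theorem holds in his convention too.
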